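\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}
\newcommand{\IC}{\mathbb C}\newcommand{\IP}{\mathbb P}\newcommand{\IZ}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
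\DeclareMathOperator{\HH}{HH}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Art}{Art}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\mindeg}{mindeg}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Relations between twists along spherical functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two spherical functors into the derived category of a smooth complex projective variety. Suppose that their sources are connected and that their cotwists are shifts $[-d_i-1]$ with $d_i\ge2$. We determine all relations between the two twists: either there are none, or they all follow from a single braid relation. Thus the twists always generate an Artin group. To prove this, we turn an arbitrary relation into a bound on growth, and compare this bound with the growth of the Temperley--Lieb category.
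\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The twists along two spherical objects $S_0,S_1$ commute if $\Hom^*(S_0,S_1)$ is zero, and they satisfy the braid relation if it is one-dimensional. This goes back to P.~Seidel and R.~Thomas \cite{ST}. By work of A.~Keating \cite{Kea} and Y.~Volkov \cite{Vol}, they generate a free group in the remaining cases, unless the objects agree up to shift. A.~Hochenegger and A.~Krug \cite{HK} transferred this result to many pairs of $\IP$-objects. They closed their paper with the problem of extending it from spherical objects to spherical functors.

Many of the known twists in higher dimension come from functors, for example those attached to exceptional divisors \cite{Hor} or to universal sheaves on hyperk\"ahler fourfolds \cite{Add}. R.~Anno and T.~Logvinenko \cite{AL} give sufficient conditions for such twists to satisfy braid relations of length $2$ or $3$. B.~Szendr\H{o}i \cite{Sz} finds braid relations of length $4$ and $6$ on threefolds. E.~Heng \cite{Heng} constructs, for every length, a category on which the corresponding Artin group acts faithfully. Our concern is the converse problem of showing that nothing else can happen.

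Some hypothesis is needed, since every autoequivalence is a twist along a spherical functor by E.~Segal \cite{Seg}. We retain two features of spherical objects. A spherical functor $F\colon\cA\to D^b(X)$ has \emph{dimension $d$} if its cotwist is $[-d-1]$. It is \emph{connected} if $\HH^0(\cA)=\IC$ and $\HH^{<0}(\cA)=0$, which holds if $\cA$ is the derived category of a smooth projective variety. For $N\ge1$, let
\[
\Art(N)=\bigl\langle t_0,t_1 \bigm| \underbrace{t_0t_1t_0\cdots}_{N}=\underbrace{t_1t_0t_1\cdots}_{N}\bigr\rangle ,
\]
and let $\Art(\infty)$ be the free group on $t_0,t_1$. In particular, $\Art(1)=\IZ$ and $\Art(2)=\IZ^2$.

\begin{theoremalpha}[Theorem \ref{thm:main}]\label{A}
Let $X$ be a smooth complex projective variety. Let $T_0,T_1$ be the twists along two connected spherical functors into $D^b(X)$ of dimensions $d_0,d_1\ge2$. Then there is an $N\in\{1,2,\dots,\infty\}$ such that $t_i\mapsto T_i$ defines an isomorphism
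\[
\Art(N)\cong\gen{T_0,T_1}\subset\Aut D^b(X).
\]
If $d_0\ne d_1$, then $N$ is even or infinite.
\end{theoremalpha}

Nothing is assumed about the mutual position of the two functors $F_0,F_1$. In particular, the thick subcategories $\gen{F_0}$ and $\gen{F_1}$ generated by their images may overlap. The same proof describes the relations between a $\IP$-twist and a spherical twist; see Corollary \ref{cor:P}.

To find $N$, we need a substitute for $\dim\Hom^*(S_0,S_1)$. Let $R_i$ be the right adjoint of $F_i$, and let $G$ be a generator of $D^b(X)$. We define the \emph{index}
\[
\ind(F_0,F_1)=\limsup_{k\to\infty}\bigl(\dim\Hom^*(G,(F_0R_0F_1R_1)^kG)\bigr)^{1/k}.
\]
For two spherical objects, this is the square of $\dim\Hom^*(S_0,S_1)$. It behaves like the index of a subfactor in the work of V.~Jones \cite{Jones}.

\begin{theoremalpha}[Theorem \ref{thm:index}]\label{B}
In the situation of Theorem \ref{A}, the following holds.
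\begin{enumerate}
\item If $\ind(F_0,F_1)<4$, then $2\le N<\infty$ and $\ind(F_0,F_1)=4\cos^2(\pi/N)$.
\item If $\ind(F_0,F_1)\ge4$ and $\gen{F_0}\cap\gen{F_1}=0$, then $N=\infty$.
\end{enumerate}
\end{theoremalpha}

The proof has three steps. First, we establish a version for functors of the inequality behind \cite{Kea} and \cite{Vol}, on a class of test objects constructed for this purpose. Summing it around a relation bounds the number of direct summands of certain iterated functors. Second, these functors carry an action of the Temperley--Lieb category, and the bound forces one particular Jones--Wenzl summand to degenerate. This yields a braid relation. Third, a ping-pong argument with cohomological degrees excludes all further relations.

The second step builds on known ideas. Jones--Wenzl projectors govern dihedral braid relations in the work of B.~Elias \cite{El} and in \cite{Heng}. Our recursion is that of the continuant complexes of T.~Dyckerhoff, M.~Kapranov and V.~Schechtman \cite{DKS}, which K.~Coulembier and P.~Etingof \cite{CE} relate to Jones--Wenzl projectors and Frobenius--Perron dimensions. The use of extremal degrees in the third step is familiar from \cite{BT} and \cite{NV}.

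\subsection*{Symplectic geometry}
Keating's theorem is about Dehn twists. The symplectic counterparts of our twists are the fibred Dehn twists along coisotropic sphere bundles; see \cite{WW}. Theorem \ref{A} suggests a classification for pairs of these as well. We do not prove it, as our test objects are built from the points of $X$.

\subsection*{Conventions}
We work over $\IC$ and put $\cD=D^b(X)$ for a smooth projective variety $X$. We fix an object $G$ which generates $\cD$ as a thick subcategory. Then $G^\vee\boxtimes G$ generates $D^b(X\times X)$; see \cite{BvdB}.

Triangulated categories are idempotent complete and dg enhanced, and functors and natural transformations come from bimodules. So the functors between two categories form an idempotent complete stable $\infty$-category, in which we take fibres and cones. Endofunctors of $\cD$ are objects of $D^b(X\times X)$, and $\HH^j(\cA)=\Hom(\id_\cA,\id_\cA[j])$. Adjoints are written $K^L$ and $K^R$. Morphisms $\Phi\to\Psi K$ and $\Phi K^R\to\Psi$ which correspond under adjunction are called \emph{mates}.

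We write $\hom^*$ for the total dimension of $\Hom^*$. The lowest degree of a graded vector space is denoted by $\mindeg$, with $\mindeg 0=\infty$.

\section{Enter spherical functors}

Let $F\colon\cA\to\cD$ be a functor with left adjoint $L$ and right adjoint $R$, and put $B=FR$. The twist $T$ and the cotwist $C$ are defined by the triangles
\[
B\to\id\to T,\qquad C\to\id\to RF .
\]
The functor is \emph{spherical} if $T$ and $C$ are equivalences. In this case, the canonical morphisms $R\to CL[1]$ and
\[
\psi\colon LT[-1]\to LFR\to R
\]
are isomorphisms \cite[Thm.~1.1]{AL}. Moreover, $TF\cong FC[2]$ and $RT\cong CR[2]$; see \cite{Add}. For an autoequivalence $\Phi$, the functor $\Phi F$ is spherical with twist $\Phi T\Phi^{-1}$ and cotwist $C$.

For the rest of this section, $F$ is spherical of dimension $d\ge2$. Then
\begin{equation}\label{eq:basic}
L\cong R[d],\quad B^L\cong B[d]\cong B^R,\quad TF\cong F[1-d],\quad RT\cong R[1-d].
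\end{equation}
Composing the morphisms $T^j\to T\,T^j$ gives $\id\to T^m$. Its fibre $U_m$ is an iterated extension of the functors $B[j(1-d)]$ with $0\le j<m$.

Let $\cA^\circ\subset\cA$ be the thick subcategory generated by $RG$. It contains the image of $R$. As $F$ is a summand of $FRF$, the category $\gen F$ is generated by $F(\cA^\circ)$.

\begin{example}\label{ex:basic}
A spherical object gives a connected spherical functor of dimension $\dim X$. Suppose that $X$ and $Y$ have trivial canonical bundles, and that $i\colon Z\to X$ is a divisor which is a $\IP^1$-bundle $p\colon Z\to Y$. Then $i_*p^*$ is a connected spherical functor of dimension $2$; see \cite{Hor}. So is the functor $D^b(S)\to D^b(S^{[2]})$ given by the universal ideal sheaf of a K3 surface $S$; see \cite{Add}.
\end{example}

\begin{lemma}\label{lem:thick}
For $A\in\cD$, the numbers $\mindeg\Hom^*(G,T^mA)$ with $m\ge0$ are bounded below, and the following are equivalent:
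\begin{enumerate}
\item $A\in\gen F$;
\item $\mindeg\Hom^*(G,T^mA)\to\infty$ for $m\to\infty$;
\item $h^*_F(A):=\colim_m\Hom^*(G,T^mA)$ vanishes;
\item $\colim_m\Hom^*(A,T^m\cO_x)=0$ for all closed points $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound follows from the description of $U_m$. Conditions (2) and (4) define thick subcategories, which contain the image of $F$ by \eqref{eq:basic}. So they follow from (1), and clearly (2) implies (3).

If $A\to T^mA$ is zero for some $m$, then $A$ is a summand of $U_mA$, and (1) holds. This happens under (3), which gives $\colim_m\Hom(A,T^mA)=0$ because $G$ generates.

Assume (4) and fix $c$. The cohomology of $B\cO_x$ lies in a range of degrees which does not depend on $x$. So there is an $m_0$, independent of $x$, beyond which the transition maps in (4) are bijective in degrees $\le c$. For $m\ge m_0$ we get $\Hom^{\le c}(T^{-m}A,\cO_x)=0$ for all $x$. Hence $T^{-m}A$ has cohomology only in degrees $<-c$. For large $c$, this gives $\Hom(A,T^mA)=0$.
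\end{proof}

\begin{proposition}\label{prop:rigid}
Let $F,F'$ be connected spherical functors of dimensions $d,d'\ge2$. If $\gen F=\gen{F'}$, then $d=d'$ and $T\cong T'$.
\end{proposition}

\begin{proof}
We claim that $\Hom^{\le0}(B',T)=0$. As $B'G\in\gen F$, the lowest degree of
\[
\Hom^*(G,T^mB'G)=\Hom^*(G^\vee\boxtimes G,T^mB')
\]
tends to infinity. Since $G^\vee\boxtimes G$ generates, the same is true for
\[
\Hom^*(B',T^m)\cong\Hom^*(\id,T^mB'[d']).
\]
Put $\lambda=\mindeg\Hom^*(B',B)$. The fibre of $T\to T^m$ is built from the $B[j(1-d)]$ with $j\ge1$. Letting $m$ grow, we obtain
\begin{equation}\label{eq:lambda}
\mindeg\Hom^*(B',T)\ge\lambda+d-1 .
\end{equation}
If $\lambda$ is finite, it follows that $\Hom^\lambda(B',B)$ injects into $\Hom^\lambda(B',\id)=\Hom^\lambda(\id,R'F')$. By the triangle $\id\to R'F'\to\id[-d']$ and connectedness, this forces $\lambda\ge0$. The claim follows.

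So the counit $B'\to\id$ lifts to $B'\to B$, and by symmetry $B\to\id$ lifts to $B\to B'$. The claim for $F'=F$ gives $\Hom^{-1}(B,T)=0$, so the identity is the only endomorphism of $B$ over $\id$. The same holds for $B'$. Hence $B\cong B'$ over $\id$, and $T\cong T'$. Finally, $TB\cong B[1-d]$ determines $d$.
\end{proof}

\section{From relations to growth}

\subsection{Introducing quiet objects}
For spherical objects, Keating's inequality rests on a classification of $A_\infty$-modules over $\IC[\varepsilon]/\varepsilon^2$. For functors, we replace this by a restriction on the objects to which the twists are applied.

\begin{definition}
An object $Y\in\cD$ is \emph{quiet} if $z_Y\colon Y\to Y[j]$ vanishes for all $z\in\HH^j(\cD)$ with $j\ge2$.
\end{definition}

Autoequivalences act on $\HH^*(\cD)$, so they preserve quiet objects.

\begin{lemma}\label{lem:quiet}
For every closed point $x\in X$ there is a quiet object $E_x$ such that $\cO_x$ lies in the thick subcategory generated by $E_x$.
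\end{lemma}

\begin{proof}
Choose an affine neighbourhood $\operatorname{Spec}Q$ of $x$ with \'etale coordinates $x_i$ whose only common zero is $x$. Let $\Lambda$ be the exterior algebra on elements $\xi_i$ and $\theta_{ij}$, $i<j$, of degree one, with the differential given by $d\xi_i=0$ and $d\theta_{ij}=\xi_i\xi_j$. Put
\[
E_x=(Q\otimes\Lambda,D),\qquad D=d+\sum_i x_i\xi_i .
\]
Filtering by the number of $\theta$'s exhibits $E_x$ as an iterated extension of Koszul complexes. So it is supported at $x$, and we can regard it as an object of $\cD$. It is non-zero, as its fibre $(\Lambda,d)$ at $x$ has $H^0=\IC$. By the Hopkins--Neeman theorem \cite{Nee}, perfect complexes over $Q$ with the same support generate the same thick subcategory. This gives the assertion on $\cO_x$.

The action of $\HH^*(\cD)$ on $E_x$ factors through the $Q$-algebra homomorphism $\HH^*(Q)\to\End^*(E_x)$. By the Hochschild--Kostant--Rosenberg theorem, $\HH^*(Q)$ is the exterior algebra over $Q$ on the derivations $\partial_i$. A derivation acts on a complex of free modules by differentiating the matrix of the differential, up to sign. So $\partial_i\partial_j$ acts by $\pm\xi_i\xi_j=\pm[D,\theta_{ij}]$, which is null-homotopic. These products generate the ideal $\HH^{\ge2}(Q)$.
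\end{proof}

\subsection{Keating's inequality for functors}

\begin{proposition}\label{prop:ineq}
Let $F$ be spherical of dimension $d\ge2$, let $Y$ be quiet, and let $A\in\cD$. For $i\le j$, denote by $\rk(i,j)$ the rank of $\Hom^*(A,T^iY)\to\Hom^*(A,T^jY)$. Then the following holds for $m\ge1$.
\begin{enumerate}
\item $\hom^*(A,Y)+\hom^*(A,T^mY)\ge\hom^*(A,BY)+2\rk(0,m)$.
\item If $\rk(-m,0)=\rk(1,m+1)=0$, then $\colim_j\Hom^*(A,T^jY)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The composition $\id\to FL\cong B[d]\to\id[d]$ vanishes on $Y$. So the unit $Y\to FLY$ lifts to a morphism $\sigma\colon Y\to TY[d-1]$. The unit becomes a split monomorphism after applying $L$, hence so does $\sigma$. Thus $B\sigma$ is a split monomorphism. Its source and target are isomorphic by \eqref{eq:basic}, so it is an isomorphism, as $\cD$ is Hom-finite. Therefore $U_m\sigma$ is an isomorphism for all $m$. The same applies to each $T^jY$.

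Put $v_j=\hom^*(A,T^jY)$. We have shown that
\begin{equation}\label{eq:f}
f(m):=\hom^*(A,U_mT^jY)=v_j+v_{j+m}-2\rk(j,j+m)
\end{equation}
does not depend on $j$. The Frobenius rank inequality
\[
\rk(0,m)+\rk(1,m+1)\le\rk(1,m)+\rk(0,m+1)
\]
now reads $f(m-1)+f(m+1)\le2f(m)$. A non-negative concave function on the natural numbers is non-decreasing. So $f(m)\ge f(1)=\hom^*(A,BY)$, which is (1).

Under the assumption of (2), we have $f(j-i)=v_i+v_j$ if $i\le-m$ and $j\ge0$, and also if $i\le1$ and $j\ge m+1$. Compare $(i,j)$ with $(i-1,j-1)$. This yields a constant $c$ such that $v_j-v_{j-1}=c$ for $j\ge1$ and $v_j-v_{j-1}=-c$ for $j\le1$. So $c=0$, all $v_j$ are equal, and $f(m)=2v_0$. By \eqref{eq:f}, we get $\rk(j,j+m)=0$ for all $j$.
\end{proof}

\subsection{Summing around a relation}
Let $F\colon\cA\to\cD$ and $F'\colon\cA'\to\cD$ be spherical of dimensions $\ge2$, and put $\Theta=R'FRF'$. For a closed point $x$, consider the thick subcategory
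\[
\cN_x=\{A\in\cD\mid\colim_j\Hom^*(A,T^jE_x)=0\}.
\]
By Lemmas \ref{lem:thick} and \ref{lem:quiet}, we have $\bigcap_x\cN_x\subset\gen F$.

\begin{proposition}\label{prop:growth}
Suppose that $T$ and $T'$ satisfy a non-trivial relation. Fix $x\in X$ and $P\in\cA'$. Write each $\Theta^kP$ as a direct sum, and let $b_k$ be the number of summands $Q$ with $F'Q\notin\cN_x$. Then $\sum_k4^{-k}b_k<\infty$.
\end{proposition}

\begin{proof}
Both twists have infinite order by \eqref{eq:basic}. So, up to conjugation, the relation has the form
\[
T'^{\,m_{2p}}\,T^{m_{2p-1}}\cdots T'^{\,m_2}\,T^{m_1}\cong\id\qquad\text{with all } m_j\neq0 .
\]
Applying these powers one after another to a quiet object $Y_0$ gives a cycle $(Y_j)_{j\in\IZ/2p}$ of quiet objects. Put $m=|m_1|$. We use two such cycles, one with $\{Y_0,Y_1\}=\{T^{-m}E_x,E_x\}$ and one with $\{Y_0,Y_1\}=\{TE_x,T^{m+1}E_x\}$. Summing over both cycles, we set
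\[
s(Q)=\sum_{j\text{ odd}}\hom^*(FQ,Y_j),\qquad s'(Q)=\sum_{j\text{ even}}\hom^*(F'Q,Y_j)
\]
for $Q\in\cA$ and $Q\in\cA'$, respectively. By \eqref{eq:basic}, no term changes if $Y_j$ is replaced by $Y_{j-1}$.

Let $\rho(Q)=\rk(-m,0)+\rk(1,m+1)$, computed for $A=F'Q$ and $Y=E_x$. This function is additive on direct sums. By Proposition \ref{prop:ineq}(2), it is at least one if $F'Q\notin\cN_x$.

Apply Proposition \ref{prop:ineq}(1) with $A=F'Q$ to all pairs $\{Y_{j-1},Y_j\}$ with $j$ odd, and note that $\hom^*(F'Q,BY_j)=\hom^*(FRF'Q,Y_j)$. Do the same for $T'$ and even $j$. Adding up, we find
\[
2s'(Q)\ge s(RF'Q)+2\rho(Q),\qquad 2s(Q)\ge s'(R'FQ).
\]
Hence $s'(Q)\ge\frac14s'(\Theta Q)+\rho(Q)$. By iteration,
\[
\sum_k4^{-k}b_k\le\sum_k4^{-k}\rho(\Theta^kP)\le s'(P). \qedhere
\]
\end{proof}

\section{Returning from growth to braid relations}

From now on, $F_i\colon\cA_i\to\cD$ for $i=0,1$ are as in Theorem \ref{A}. The indices of $\cA_n$ and $d_n$ are read modulo two.

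\subsection{Introducing ladders}
Define elements $t_n$ of the free group, and spherical functors $F_n\colon\cA_n\to\cD$ with twists $T_n$, for all $n\in\IZ$ by
\[
t_{n+1}=t_nt_{n-1}t_n^{-1},\qquad F_{n+1}=T_nF_{n-1}[-1].
\]
Then $t_n$ is sent to $T_n$, and each pair $t_n,t_{n+1}$ is a basis of the free group. The element $\gamma=t_{n+1}t_n$ does not depend on $n$, and $\gamma t_n\gamma^{-1}=t_{n+2}$. We write $\gamma$ also for $T_1T_0$. By \eqref{eq:basic},
\begin{equation}\label{eq:R}
\gamma F_n\cong F_{n+2}[2-d_n],\quad R_{n+2}\gamma\cong R_n[2-d_n],\quad R_{n+1}T_n\cong R_{n-1}[1].
\end{equation}
If $w_N=t_1t_0t_1\cdots$ has $N$ letters, then $t_N=w_Nw_{N-1}^{-1}$. So the braid relation of length $N$ says that $t_N=t_0$. As $t_{n+1}=\gamma t_n^{-1}$, it is equivalent to $t_{n+N}=t_n$ for one, and then for all, $n$.

\begin{definition}
Let $(K_j)_{j\in\IZ}$ be functors with $K_{j+1}=K_j^R$. A \emph{ladder} for $(K_j)$ is a sequence of functors $A_j$ with values in $\cD$, together with triangles
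\[
A_{j+1}\xrightarrow{\iota_j}A_jK_j\xrightarrow{\pi_j}A_{j-1},
\]
such that $\pi_{j+1}$ is the mate of $\iota_j$.
\end{definition}

\begin{lemma}
The $F_n$ form a ladder for the functors $H_n=R_nF_{n-1}$, with $\pi_n$ induced by the counit of $F_n$.
\end{lemma}

\begin{proof}
The triangles come from the definition of $T_n$. The isomorphism $\psi$ identifies $H_n$ with $L_nF_{n+1}$, and $\iota_n$ with the unit $F_{n+1}\to F_nL_nF_{n+1}$. So $H_n^R=R_{n+1}F_n=H_{n+1}$. The mate of $\iota_n$ is the counit $F_{n+1}R_{n+1}F_n\to F_n$ followed by $F_n\to F_nL_nF_n\to F_n$, and the latter is the identity.
\end{proof}

\subsection{Existence of self-adjoint ladders}
Put $e=d_1-d_0$ and $H=H_2\colon\cA_1\to\cA_0$, so that $H^L=H_1$ and $H^R=H_3$. By \eqref{eq:basic}, there is an isomorphism $H^R\cong H^L[-e]$, which we fix. Passing to adjoints repeatedly, it identifies every adjunction $H_n\dashv H_{n+1}$ with a shift of $H^L\dashv H$ or of $H\dashv H^R$.

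Let $W=H^LH$. The unit of $H\dashv H^R$ and the counit of $H^L\dashv H$ give
\[
\id[e]\xrightarrow{\eta}W\xrightarrow{\varepsilon}\id .
\]
We call $\varepsilon\eta\in\HH^{-e}(\cA_1)$ a \emph{bubble}. It vanishes if $e>0$. If $e=0$, it is a scalar, and so is the second bubble $\id\to HH^L\cong HH^R\to\id$. After possibly exchanging $F_0$ and $F_1$, we are in one of two cases:
\begin{itemize}
\item[(I)] $e=0$, and both bubbles are non-zero;
\item[(II)] $e\ge0$, and $\varepsilon\eta=0$.
\end{itemize}
In case (II), we choose a null-homotopy of $\varepsilon\eta$ and set
\[
W_-=\fib(\varepsilon),\quad W_+=\cone(\eta),\quad M=\cone(\id[e]\to W_-)=\fib(W_+\to\id).
\]
By the triangle identities, $H\varepsilon$ is a split epimorphism and $H\eta$ is a split monomorphism. Hence
\begin{equation}\label{eq:HW}
HW\cong H\oplus H[e]\oplus HM .
\end{equation}
The following table fixes notation which allows us to treat both cases together.
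\[
\begin{array}{c|cccc}
&\cB_0&\cB_1&K\colon\cB_1\to\cB_0&A_j\\ \hline
\text{(I)}&\cA_0&\cA_1&H_0&F_j\\
\text{(II)}&\cA_1&\cA_1&M&F_{2j+1}[-e\lfloor j/2\rfloor]
\end{array}
\]

\begin{proposition}\label{prop:ladder}
There is an isomorphism $K^L\cong K^R$ for which both bubbles of $K$ are the same scalar $\delta$. The $A_j$ form a ladder for $\dots,K,K^R,K,\dots$ with $K_0=K$. In case (II), we have $K^R\cong M[-e]$.
\end{proposition}

\begin{proof}
Rescaling an isomorphism $K^L\cong K^R$ multiplies the two bubbles by mutually inverse scalars. So it suffices that they are both zero or both non-zero. This settles case (I). Assume that we are in case (II).

\emph{The triangles.} Start from $F_2H\xrightarrow{\iota_1H}F_1W\xrightarrow{\pi_1H}F_0H$. Since $\pi_2=F_1\varepsilon\circ\iota_1H$, taking fibres over $F_1$ gives a triangle
\[
F_3\xrightarrow{u_1}F_1W_-\to F_0H .
\]
Since $\iota_0[e]=\pi_1H\circ F_1\eta$, taking cones under $F_1[e]$ turns $\pi_1H$ into a morphism $v_1\colon F_1W_+\to F_{-1}[e]$. It turns the last triangle into the case $n=1$ of
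\begin{equation}\label{eq:twostep}
F_{n+2}\to F_nM\to F_{n-2}[e].
\end{equation}
The construction works for every odd $n$. The two morphisms in \eqref{eq:twostep} are induced by $u_n$ and $v_n$ through $W_-\to M\to W_+$.

\emph{The mates.} Let $\Phi,\Psi$ be functors from $\cA_1$ to some category. To a morphism $f\colon\Phi H^R\to\Psi H^L$ we assign
\[
f'=fH\circ\Phi\eta[-e]\colon\Phi\to\Psi W,\qquad f''=\Psi\varepsilon\circ fH\colon\Phi W[-e]\to\Psi .
\]
Both assignments are equivalences of mapping spaces, and $\Psi\varepsilon\circ f'=f''\circ\Phi\eta[-e]$. Passing to the fibres of this common map to $\Map(\Phi,\Psi)$, we get a natural equivalence
\[
\Map(\Phi,\Psi W_-)\simeq\Map(\Phi W_+[-e],\Psi).
\]
Thus $W_-^R=W_+[-e]$, compatibly with $W^R=W[-e]$. Now take $f=\iota_1\circ\pi_3$. Then $f'=\iota_1H\circ\iota_2$ and $f''=\pi_2\circ\pi_3H$, and the common composite is $\pi_2\circ\iota_2$. The null-homotopy provided by the triangle $F_3\to F_2H\to F_1$ defines $u_1$ on the left-hand side and $v_3[-e]$ on the right-hand side. So these are mates, and so are $u_n$ and $v_{n+2}[-e]$ for all odd $n$.

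Under $W^R=W[-e]$, the right adjoint of $\eta$ is $\pm\varepsilon[-e]$. So the right adjoint of $\id[e]\to W_-$ is, up to sign and shift, an extension of $\varepsilon$ to $W_+$. Such an extension is unique, since $\HH^{-e-1}(\cA_1)=0$. Therefore $M^R\cong M[-e]$, in such a way that $W_-\to M$ is adjoint to $M[-e]\to W_+[-e]$. It follows that the triangles \eqref{eq:twostep}, shifted as in the table, form a ladder.

\emph{The bubbles.} The unit $\id\to M^2[-e]$ and the counit $M^2[-e]\to\id$ of $M\dashv M[-e]$ serve, up to sign, also for an adjunction $M[-e]\dashv M$. With this choice, the two bubbles agree up to sign.
\end{proof}

\subsection{The Temperley--Lieb action}
Let $\cB=\cB_0\times\cB_1$ and $V(P_0,P_1)=(KP_1,K^RP_0)$. We regard $A_j$ as a functor on $\cB$, using the projection to $\cB_{j\bmod2}$. Then $V$ is adjoint to itself with bubble $\delta$, and the $A_j$ form a ladder for the constant sequence $V$. The subcategory $\cB^\circ=\cB_0^\circ\times\cB_1^\circ$ is preserved by $V$. It is generated by the object $G_\cB$, defined as $(R_0G,R_1G)$ in case (I) and as $(R_1G,R_1G)$ in case (II).

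The Temperley--Lieb category is the free linear monoidal category on a self-dual object with bubble $\delta$. So it acts on $\cB$. Write $\delta=-q-q^{-1}$. The additive idempotent completion of the Temperley--Lieb category is the braided category of tilting modules for Lusztig's quantum group $U_q(\mathfrak{sl}_2)$. Its indecomposable objects $J_0=\id$, $J_1=V$, $J_2,\dots$ are self-dual. We regard them as endofunctors of $\cB$, and put $J_{-1}=0$.

Let $\ell\ge2$ be minimal with $[\ell]_q=0$, or $\ell=\infty$ if there is no such integer. Note that $\ell\ge3$ in case (I). Set
\[
r=\begin{cases}\ell&\text{if }\ell<\infty,\\1&\text{if }\ell=\infty,\end{cases}
\qquad J=J_{r-1},\qquad
N_0=\begin{cases}r&\text{in case (I)},\\2r&\text{in case (II)}.\end{cases}
\]
We use the following standard facts; see \cite{STWZ} for an account of the theory.
\begin{itemize}
\item[(T1)] For $n\le\ell-1$, the module $J_n$ is simple. For $n\le\ell-2$, we have $J_nV\cong J_{n+1}\oplus J_{n-1}$. The indecomposable summands of the objects $JV^k$ are exactly the $J_n$ with $n\ge r-1$.
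\item[(T2)] For every $n\ge0$, there is a $k$ such that $J$ is a summand of $J_nV^k$.
\item[(T3)] $V^n$ is a direct sum of at least $2^n/(2n+2)$ indecomposable objects.
\end{itemize}
For $\ell<\infty$, property (T2) holds because the Steinberg module $J$ is projective \cite{And}, so that $J_nJ_nJ\to J$ splits. Property (T3) holds because $V^n$ has $\binom n{\lfloor n/2\rfloor}$ Weyl factors, while each $J_j$ has at most two.

The next lemma is a version for ladders of the continuant triangles of \cite{DKS} and \cite[\S2.2]{CE}.

\begin{lemma}\label{lem:cont}
For $j\in\IZ$ and $0\le n\le\ell-1$, there are triangles
\[
A_{j+n}\to A_jJ_n\to A_{j-1}J_{n-1},\qquad A_{j+1}J_{n-1}\to A_jJ_n\to A_{j-n}.
\]
\end{lemma}

\begin{proof}
Consider the stable $\infty$-category of triples $(A,A',\pi\colon AV\to A')$. Let $\Sigma$ be the exact endofunctor which sends such a triple to $(\fib\pi,A,\pi')$, where $\pi'$ is the mate of $\fib\pi\to AV$. The first entry of $\Sigma^n(A_j,A_{j-1},\pi_j)$ is $A_{j+n}$.

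We claim that $\Sigma^n(A,0,0)=(AJ_n,AJ_{n-1},Ac_n)$ for $n\le\ell-1$, where $c_n\colon J_nV\to J_{n-1}$ is the mate of the inclusion $J_n\to J_{n-1}V$. This is clear for $n\le1$. For $1\le n\le\ell-2$, the morphism $c_n$ is non-zero. By (T1), it is a split epimorphism with kernel $J_{n+1}$, which gives the induction step.

Now apply $\Sigma^n$ to the triangle
\[
(0,A_{j-1},0)\to(A_j,A_{j-1},\pi_j)\to(A_j,0,0),
\]
and note that $\Sigma(0,A_{j-1},0)=(A_{j-1}[-1],0,0)$. This gives the first triangle. The second one follows in the same way with all arrows reversed, starting from $\iota_j$ and taking cones.
\end{proof}

\subsection{The braid relation}
We define functors $S_n\colon\cB\to\cA_n$. In case (I), $S_n$ is the projection. In case (II), $S_n$ is defined only for even $n$, by $S_n(P_0,P_1)=HP_0\oplus HP_1$.

\begin{proposition}\label{prop:degenerate}
Suppose that $T_0$ and $T_1$ satisfy a non-trivial relation. Then
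\begin{equation}\label{eq:star}
F_nS_nJ(\cB^\circ)\subset\gen{F_{n-1}}\cap\gen{F_{n+1}}\quad\text{whenever $S_n$ is defined.}
\end{equation}
\end{proposition}

\begin{proof}
The twists along $F'=F_n$ and $F=F_{n\pm1}$ satisfy a non-trivial relation as well, so Proposition \ref{prop:growth} applies to them. Up to shift, we have $\Theta\cong H_nH_{n+1}$.

Assume that $F_nS_nJ(\cB^\circ)\not\subset\cN_x$ for some $x$. By (T2), we have $F_nS_nJ_j(\cB^\circ)\not\subset\cN_x$ for every $j\ge0$. As $\cN_x$ is thick, this means that $F_nS_nJ_jG_\cB\notin\cN_x$ for every $j\ge0$.

Take $P=S_nG_\cB$. In case (I), $\Theta^kP$ is a shift of $S_nV^{2k}G_\cB$. In case (II), by \eqref{eq:HW}, it is the direct sum of $\binom ki2^{k-i}$ copies of $S_nV^iG_\cB$ for $0\le i\le k$, up to shifts of summands. In both cases, (T3) gives a decomposition with $b_k\ge4^k/(4k+2)$. So $\sum_k4^{-k}b_k$ diverges, a contradiction. Hence $F_nS_nJ(\cB^\circ)\subset\bigcap_x\cN_x\subset\gen F$.
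\end{proof}

\begin{proposition}\label{prop:braid}
If \eqref{eq:star} holds, then $T_0$ and $T_1$ satisfy the braid relation of length $N_0$.
\end{proposition}

\begin{proof}
We have $A_jJ(\cB^\circ)\subset\gen{A_{j\pm1}}$ for all $j$. In case (I), this is \eqref{eq:star}. In case (II), it follows from \eqref{eq:star} and the triangles $F_{n+1}\to F_nH_n\to F_{n-1}$ for even $n$. Lemma \ref{lem:cont} provides triangles
\[
A_{r-1}\to A_0J\to A_{-1}J_{r-2},\qquad A_{r-1}J_{r-2}\to A_{r-2}J\to A_{-1}.
\]
The first one shows that $\gen{A_{r-1}}\subset\gen{A_{-1}}$, and the second one shows the opposite inclusion. So $\gen{F_{N_0-1}}=\gen{F_{-1}}$, and $T_{N_0-1}\cong T_{-1}$ by Proposition \ref{prop:rigid}.
\end{proof}

\section{The absence of further relations}

\subsection{Ping-pong}

\begin{proposition}\label{prop:faithful}
Assume \eqref{eq:star}. Let $h^*$ be a homological functor from $\cD$ to bounded below graded vector spaces, which vanishes on $F_0S_0J(\cB^\circ)$ but not on $F_0S_0(\cB^\circ)$. Then $\Art(N_0)\to\Aut\cD$ is injective.
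\end{proposition}

\begin{proof}
The assumption implies $J\neq J_0$, so $r=\ell<\infty$.

\emph{A degree function.} For $P=(P_0,P_1)\in\cB^\circ$, put
\begin{align*}
\mu(P)&=\min\bigl\{\mindeg h^*F_0S_0(P_0,0),\ \mindeg h^*F_0S_0(0,P_1)-\tfrac e2\bigr\},\\
\nu(P)&=\min_{k\ge0}\mu(V^kP)=\min_{0\le j\le\ell-2}\mu(J_jP).
\end{align*}
The last equality holds by (T1). We have $\nu(P[1])=\nu(P)-1$, and $\nu$ turns direct sums into minima. A triangle $P'\to P\to P''$ gives $\nu(P)\ge\min\{\nu(P'),\nu(P'')\}$. Applying this to the rotated triangles as well, we see that
\begin{equation}\label{eq:rules}
\begin{aligned}
\nu(P')\le\nu(P'')&\ \Rightarrow\ \nu(P)=\nu(P'),\\
\nu(P')<\nu(P'')+1&\ \Rightarrow\ \nu(P)\le\nu(P'),\\
\nu(P')>\nu(P'')+1&\ \Rightarrow\ \nu(P)=\nu(P'').
\end{aligned}
\end{equation}
Clearly $\nu(VP)\ge\nu(P)$ and $\nu(JP)=\infty$. For $0\le n\le\ell-2$, the functor $J_n$ is a summand of $V^n$, and $\id$ is a summand of $V^nJ_n$. So $\nu(J_nP)=\nu(P)$ in this range.

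For $Y\in\cD$, set $z_j=z_j(Y)=\nu(A_j^RY)$. Taking right adjoints in Lemma \ref{lem:cont} gives triangles
\begin{equation}\label{eq:adj}
J_nA_j^RY\to A_{j+n}^RY\to J_{n-1}A_{j-1}^RY[1].
\end{equation}
For $n=\ell-1$, they show that $z_{j+\ell}=z_j-1$ for all $j$.

We say that $Y$ has a \emph{drop of size $s$ at $j$} if $z_{j-1}=z_j+s<\infty$ and $s\ge1$. In this case, \eqref{eq:rules} and \eqref{eq:adj} give
\[
z_j=z_{j+1}=\dots=z_{j+\ell-2}\le z_{j+\ell-1}.
\]
So all $z_i$ are finite, there is a drop of size $s$ at each $i\equiv j\bmod\ell$, and $z_{i-1}\le z_i$ for all other $i$.

\emph{Case (I).} Here $\nu$ takes values in $\IZ\cup\{\infty\}$, and $d_0=d_1=d$. For $j\in\IZ/\ell$, let $\cX_j$ be the set of isomorphism classes of objects with a drop at $j$. These sets are disjoint. By \eqref{eq:basic} and \eqref{eq:R},
\[
z_k(T_kY)=z_k+d-1,\quad z_{k+1}(T_kY)=z_{k-1}-1,\quad z_{k+2}(\gamma Y)=z_k+d-2 .
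\]
So $T_kY\in\cX_{k+1}$ whenever $z_{k-1}\le z_k<\infty$. In particular,
\[
T_k\cX_j\subset\cX_{k+1}\ \text{ for } j\neq k,\qquad\gamma\cX_j=\cX_{j+2}.
\]
The sets are non-empty. Indeed, some $z_k(G)$ is finite by assumption. Then either $z_{k-1}\le z_k$, or $z_{k+1}=z_k$ by \eqref{eq:adj} and $\ell\ge3$. So one of the sets is non-empty, and by the inclusions above all of them are.

The relations $t_k^{-1}=t_{k-1}\gamma^{-1}$ and $\gamma t_k=t_{k+2}\gamma$ allow us to write any $g\in\Art(\ell)$ as $u\gamma^p$, with $u=t_{k_m}\cdots t_{k_1}$ and $k_i\in\IZ/\ell$. If $m$ is minimal, then $k_{i+1}\ne k_i+1$ for all $i$. If $m\ge1$, the element $u$ therefore maps the $\ell-1\ge2$ sets $\cX_j$ with $j\ne k_1$ into $\cX_{k_m+1}$. Since $\gamma$ permutes the sets, $g$ acts non-trivially. If $m=0$ and $p\neq0$, then $g$ acts non-trivially because $\gamma^\ell$ increases each $z_j$ by $2+\ell(d-2)$.

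\emph{Case (II).} The definition of $\nu$ and $K^R=M[-e]$ give $\nu(0,P)=\nu(P,0)-e/2$. We abbreviate $\nu(P)=\nu(P,0)$ for $P\in\cA_1^\circ$, and put $y_n=\nu(R_nY)$ for odd $n$. Then $z_j=y_{2j+1}-je/2$. For $j\in\IZ/\ell$, define
\begin{align*}
\cX_j^-&=\{Y\text{ with a drop of size }1+\tfrac e2\text{ at }j\},\\
\cX_j^+&=\{Y\text{ with a drop of size}>1+\tfrac e2\text{ at }j+1\}.
\end{align*}
These $2\ell$ sets are disjoint. The set $\cX_0^-$ is given by $y_{-1}=y_1+1<\infty$, and $\cX_0^+$ is given by $y_3+1<y_1<\infty$. By \eqref{eq:R}, we have
\[
z_{j+1}(\gamma Y)=z_j+\tfrac12(d_0+d_1)-2 .
\]
So $\gamma\cX_j^\pm=\cX_{j+1}^\pm$, and $\gamma^\ell$ increases each $z_j$ by a positive constant. We claim that
\begin{equation}\label{eq:pp}
y_1<\infty\ \text{ and }\ Y\notin\cX_0^-\quad\Longrightarrow\quad T_1Y\in\cX_0^+ .
\end{equation}
The ladder $(F_n)$ gives triangles $R_{n-1}\to H_{n+1}R_n\to R_{n+1}$. Evaluate the one for $n=0$ at $Y$. Since $y_{-1}\ne y_1+1$, the rules \eqref{eq:rules} give $\nu(H_1R_0Y)<y_1+1$. Evaluate the one for $n=2$ at $T_1Y$. By \eqref{eq:R} and $H_3\cong H_1[-e]$, it becomes
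\[
H_1R_0Y[1-e]\to R_3T_1Y\to R_1Y[2-d_1]
\]
after rotation. The value of $\nu$ on the first term is less than $y_1+e$. On the last term, it is $y_1+d_1-2\ge y_1+e$. Hence $y_3(T_1Y)<y_1+d_1-2=y_1(T_1Y)-1$, which proves \eqref{eq:pp}.

So $T_1$ maps all our sets except $\cX_0^-$ into $\cX_0^+$. Applying \eqref{eq:pp} to $T_1^{-1}Y$, we see that $T_1^{-1}$ maps all of them except $\cX_0^+$ into $\cX_0^-$. Conjugation by $\gamma^j$ gives the same statements for $T_{2j+1}$ and $\cX_j^\pm$. As $y_1(G)<\infty$, one of the sets is non-empty by \eqref{eq:pp}, and then all of them are.

Any $g\in\Art(2\ell)$ has the form $u\gamma^p$, where $u$ is a reduced word in $t_1,t_3,\dots,t_{2\ell-1}$ and their inverses. If $u$ is non-empty, it maps all sets but one into a single set. We conclude as in case (I).
\end{proof}

\subsection{Commuting twists}

\begin{proposition}\label{prop:commute}
Suppose that $T_0$ and $T_1$ commute. Then either $\gen{T_0,T_1}\cong\IZ^2$, or $T_0\cong T_1$ and $d_0=d_1$.
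\end{proposition}

\begin{proof}
Both twists have infinite order. So a further relation has the form $T_0^a\cong T_1^b$ with $a>0$ and $b\neq0$. Let $A\neq0$ be in the image of $F_0$. Then $T_1^{bm}A\cong A[am(1-d_0)]$ for all $m\in\IZ$. The lower bound in Lemma \ref{lem:thick} forces $b>0$. Then $h^*_{F_1}(A)=0$, so $A\in\gen{F_1}$. By symmetry, $\gen{F_0}=\gen{F_1}$, and Proposition \ref{prop:rigid} applies.
\end{proof}

\begin{remark}
The assumption $d_i\ge2$ is necessary. On an elliptic curve, the twists along two points differing by $2$-torsion generate $\IZ\times\IZ/2$; compare \cite[\S5]{HK}. This is not an Artin group.
\end{remark}

We can now prove Theorem \ref{A}.

\begin{theorem}\label{thm:main}
There is an $N\in\{1,2,\dots,\infty\}$ such that $t_i\mapsto T_i$ defines an isomorphism $\Art(N)\cong\gen{T_0,T_1}$. If $d_0\neq d_1$, then $N$ is even or infinite.
\end{theorem}

\begin{proof}
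By Proposition \ref{prop:commute}, we may assume that the twists satisfy a non-trivial relation but do not commute. Then \eqref{eq:star} holds by Proposition \ref{prop:degenerate}. Since $T_{-1}\not\cong T_1$, Proposition \ref{prop:rigid} gives $\gen{F_{-1}}\ne\gen{F_1}$. By the triangle $F_1\to F_0H_0\to F_{-1}$, there is an $F\in\{F_{-1},F_1\}$ with $F_0H(\cA_1^\circ)\not\subset\gen F$. In particular, $F_0S_0(\cB^\circ)\not\subset\gen F$.

By Lemma \ref{lem:thick} and \eqref{eq:star}, the functor $h_F^*$ satisfies the assumptions of Proposition \ref{prop:faithful}. So we can take $N=N_0$. If $d_0\ne d_1$, we are in case (II), where $N_0$ is even.
\end{proof}

The proof applies also to the $\IP$-twists of D.~Huybrechts and R.~Thomas \cite{HT}.

\begin{corollary}\label{cor:P}
Let $P\in\cD$ be a $\IP^n$-object, and let $F_0$ be a connected spherical functor of dimension $2\le d_0\le2n$. Then the $\IP$-twist along $P$ and $T_0$ either commute, or they are the standard generators of a group $\Art(N)$ with $N\ge4$ even or infinite.
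\end{corollary}

\begin{proof}
Let $\cA_1$ be the category of perfect dg modules over $\IC[t]$ with $\deg t=2$. By \cite[\S4]{Seg}, the $\IP$-twist is the twist along a spherical functor $F_1\colon\cA_1\to\cD$ of dimension $2n+1$. The formality assumed there is automatic, as $\IC[t]$ is hereditary. We have $\HH^*(\cA_1)=\IC[t]\oplus\IC[t]\partial_t$ with $\deg\partial_t=-1$. So $F_1$ fails to be connected only because of $\HH^{-1}$.

For non-commuting twists, the vanishing of $\HH^{<0}(\cA_1)$ was used three times. First, we needed $\HH^{-e-1}(\cA_1)=0$, which holds as $e\ge1$. Second, we needed $\varepsilon\eta=0$. A power of $t$ annihilates $F_1$, because $\End^*(F_1)=\Hom^*(F_1R_1,\id)$ is finite-dimensional. So it annihilates $\varepsilon\eta$, and $\HH^*(\cA_1)$ has no $t$-torsion. Third, we applied Proposition \ref{prop:rigid} to pairs of functors with source $\cA_1$. There we now get $\lambda\ge-1$, and \eqref{eq:lambda} still gives $\Hom^{\le0}(B',T)=0$.
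\end{proof}

\section{The length of the braid relation}

Since $G$ generates, the index does not change if either copy of $G$ in its definition is replaced by another generator. For the same reason, and by \eqref{eq:basic}, it is symmetric in $F_0$ and $F_1$. The following is Theorem \ref{B}.

\begin{theorem}\label{thm:index}
Let $N$ be as in Theorem \ref{thm:main}. If $\ind(F_0,F_1)<4$, then $2\le N<\infty$ and $\ind(F_0,F_1)=4\cos^2(\pi/N)$. If $\ind(F_0,F_1)\ge4$ and $\gen{F_0}\cap\gen{F_1}=0$, then $N=\infty$.
\end{theorem}

\begin{proof}
Up to shift, $(F_0R_0F_1R_1)^{k+1}G\cong F_0HW^kR_1G$. In case (I), this is $F_0S_0V^{2k+1}G_\cB$. In case (II), two copies of it give $F_0S_0(\id\oplus\id\oplus V)^kG_\cB$, up to shifts of summands.

If $F_0S_0J(\cB^\circ)\ne0$, then all $F_0S_0J_jG_\cB$ with $j\ge0$ are non-zero by (T2), and the index is at least $4$ by (T3).

Suppose that $F_0S_0J(\cB^\circ)=0$. Then $F_nS_nJ(\cB^\circ)=0$ for all even $n$ by \eqref{eq:R}. In case (I), the same follows for odd $n$, because $J$ is a summand of $VJV$ and $F_1S_1V\cong F_1R_1F_0S_0$. So \eqref{eq:star} holds. There are two possibilities.

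If $F_0H(\cA_1^\circ)=0$, the index is zero. Moreover, $\gen{F_1}=\gen{F_{-1}}$, so the twists commute. They are different, as $T_0$ fixes the objects of $\gen{F_1}$. Thus $N=2$.

Otherwise, Proposition \ref{prop:faithful} applies with $h^*=\Hom^*(G,-)$, so $N=N_0$. Modulo the $J_j$ with $j\ge\ell-1$, multiplication by $V$ is the adjacency matrix of the Dynkin diagram of type $A$ with $\ell-1$ vertices. Its Perron--Frobenius eigenvalue is $2\cos(\pi/\ell)$. So the index is $4\cos^2(\pi/\ell)$ in case (I), and $2+2\cos(\pi/\ell)=4\cos^2(\pi/2\ell)$ in case (II).

This proves the first assertion. If $N<\infty$ and $\gen{F_0}\cap\gen{F_1}=0$, then $F_0S_0J(\cB^\circ)=0$ by Proposition \ref{prop:degenerate}. So the index is less than $4$, which proves the second assertion.
\end{proof}

\begin{example}
Let $F_1$ be given by a spherical object $S$, with $\dim X\ge2$. Then the index is $a=\dim\End^*(R_0S)$. For $a=0,1,2,3$, we get $N=2,3,4,6$, respectively.
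\end{example}

\begin{example}\label{ex:346}
The lengths $3$, $4$ and $6$ occur for configurations of ruled surfaces as in \cite{Sz}. Let $\omega$ be a primitive third root of unity, let $E=\IC/\IZ[\omega]$, and let $S$ be the Kummer surface of $E\times E$. Let $C_0\subset S$ be the rational curve coming from $E\times0$. It meets four exceptional curves.

For $a=1,2,3$, let $\IZ/a$ act symplectically on $S$ through the identity, a $2$-torsion translation of the first factor, or $(\omega,\omega^2)$, respectively. The action preserves $C_0$, and one of the four curves, say $C_1$, has an orbit of length $a$. Let $X=(S\times E)/(\IZ/a)$, where the group acts freely on $E$ by translations.

The images of $C_1\times E$ and $C_0\times E$ are ruled over $E$ and $E/(\IZ/a)$, and Example \ref{ex:basic} gives two spherical functors. The surfaces meet transversally in a copy of $E$. So $HH^R\cong f_*f^*$ for the isogeny $f\colon E\to E/(\IZ/a)$, and the index is $a$. Hence the twists generate $\Art(3)$, $\Art(4)$ and $\Art(6)$, respectively.
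\end{example}

\begin{remark}
The assumption $\gen{F_0}\cap\gen{F_1}=0$ in Theorem \ref{B} cannot be dropped. On a product of two K3 surfaces, pull-back from the two factors gives spherical functors of dimension $2$ and index $4$. Their twists commute, and both images contain the structure sheaf.
\end{remark}

\section{Open questions}

Theorem \ref{A} allows braid relations of every length, while our examples only have $N\in\{1,2,3,4,6,\infty\}$.

\begin{question}
Can $N=5$ or $7\le N<\infty$ occur in Theorem \ref{A}? Can this happen on a hyperk\"ahler variety?
\end{question}

Heng's construction \cite{Heng} suggests looking for varieties whose derived categories carry actions of Temperley--Lieb--Jones fusion categories.

\begin{question}
Does Theorem \ref{A} hold for every proper dg category in place of $D^b(X)$?
\end{question}

The main obstacle is Lemma \ref{lem:quiet}, since we do not know a substitute for quiet objects in this generality. A positive answer would be a step towards the statement for fibred Dehn twists.

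Finally, our argument does not reach three or more twists. In the proof of Proposition \ref{prop:growth}, both neighbours of a power of $T$ are powers of the same twist $T'$, and this is what makes the inequalities close up.

\end{document}
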